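\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{Generator Extensions of Quasi--Free Derivations\\ with Unequal Deficiency Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi--free derivation $\delta_S$ of the CAR algebra induced by a symmetric operator $S$ extends to the generator of a flow if the deficiency indices of $S$ are equal. It is shown that the converse is false. There is a single Jacobi matrix $J$, with indices $(1,1)$, such that $\delta_{S\oplus J}$ has a generator extension for every symmetric operator $S$. The flow may be chosen conjugate to an arbitrarily small inner perturbation of a quasi--free flow. The pairs of indices which force, forbid or merely allow a generator extension are determined. It is also shown that every flow on the CAR algebra, after tensoring with a quasi--free flow and a small inner perturbation, extends the quasi--free derivation of some Jacobi matrix.
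\end{abstract}

\section{Introduction}
By von Neumann's theorem, a symmetric operator $S$ has a self--adjoint extension exactly when its deficiency indices $n_+$ and $n_-$ agree. No comparable criterion is known for an unbounded derivation of a C*--algebra to have a \emph{generator extension}, that is, an extension which generates a one--parameter automorphism group (see \cite{BR,Sa} for background). The natural test case is the quasi--free derivation $\delta_S$ which $S$ induces on the algebra of canonical anticommutation relations (CAR). If $n_+=n_-$, then each self--adjoint extension of $S$ gives a generator extension of $\delta_S$. The question is whether $n_+=n_-$ is also necessary. It is not a question about one--particle operators, since an extension of $\delta_S$ need not be quasi--free.

This problem, which as far as we know goes back to Powers, was studied by J{\o}rgensen and Price \cite{J,Pr,JP1}. J{\o}rgensen \cite{J} found extensions of $\delta_S$ which generate semigroups of endomorphisms, and showed that these semigroups do not extend to groups unless the one--particle operator is self--adjoint. Price \cite{Pr} proved, for a particular operator with indices $(1,1)$, that all generator extensions generate Bogoliubov transformations. An index theory for such derivations in the Fock representation was developed in \cite{JP2}. To our knowledge, the general question has remained open.

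We answer it in the negative. There is a Jacobi matrix $J$ with indices $(1,1)$ such that $\delta_{S\oplus J}$ has a generator extension for \emph{every} symmetric operator $S$ (Theorem~\ref{th:main}). In particular, the difference $n_+-n_-$ may take any value, finite or infinite. The flows obtained commute with the grading. Up to conjugacy, they are arbitrarily small inner perturbations of quasi--free flows, so they are approximately inner and have KMS states at all temperatures.

This allows us to say exactly what the indices do decide (Corollary~\ref{cor:indices}). A generator extension always exists if they are equal, and never if exactly one of them vanishes. For every other pair, beginning with $(1,2)$, both possibilities occur.

The proof rests on a general normal form (Theorem~\ref{th:chain}). Take an even derivation defined on a dense union of matrix algebras, and add free fermion modes of rapidly growing frequencies. After a small inner perturbation, the enlarged algebra has a new system of Clifford generators on which the derivation acts by a Jacobi matrix. The change of generators is nonlinear: an old generator $p$ is replaced by $ps$, where $s$ is a rapidly oscillating symmetry. A term of the Hamiltonian which is linear in $ps$ averages out, so we are free to add such terms, however large. We apply this to the incoming half of a chiral fermion on the line. In the new generators, that half has indices $(1,1)$ in place of $(1,0)$, while the outgoing half is left as it was.

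The averaging is a first order Schrieffer--Wolff transformation \cite{SW}. The idea of mediating interactions through fast auxiliary modes is familiar from the perturbation gadgets of \cite{KKR,OT}. Those control the low energy part of a Hamiltonian, whereas we need estimates in the C*--norm, and the auxiliary modes must themselves end up in the chain.

The plan of the paper is the following. Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:obs} treats two classes of operators for which unequal indices do exclude generator extensions. The normal form is constructed in Section~\ref{sec:con}, and it is applied to the extension problem in Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:pre}
Hilbert spaces are separable, and symmetric operators are closed and densely defined. Their deficiency indices are $n_\pm=\dim\ker(S^*\mp i)$. All algebras and subalgebras are unital.

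A \emph{graded} C*--algebra carries an automorphism $\theta$ with $\theta^2=\mathrm{id}$; the case $\theta=\mathrm{id}$ is allowed. An element $x$ is even or odd if $\theta(x)=x$ or $\theta(x)=-x$, respectively. By a derivation we always mean a *--derivation defined on a *--subalgebra. A derivation, flow or isomorphism is \emph{even} if it intertwines the gradings. For skew--adjoint $h$ we write $\ad h=[h,\cdot\,]$. If $v$ is a unitary in the domain of a derivation $d$, then $v\,d(v^*)$ is skew--adjoint and
\begin{equation}\label{conj}
 \Ad v\circ d\circ\Ad v^*=d+\ad\bigl(v\,d(v^*)\bigr).
\end{equation}
A \emph{flow} is a pointwise norm continuous one--parameter automorphism group. Its generator $\Delta$ is a closed derivation. For skew--adjoint $r$, the derivation $\Delta+\ad r$ again generates a flow, called an \emph{inner perturbation} of the first \cite{BR}.

A \emph{Clifford system} is a family of mutually anticommuting odd self--adjoint unitaries. A Clifford system $x_1,\dots,x_{2k}$ with $k\ge1$ generates a copy of $M_{2^k}$, whose grading is implemented by the traceless self--adjoint unitary $i^kx_1\cdots x_{2k}$. For a Clifford system $(x,y)$ we put
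\[ L(x,y):=\tfrac12\,yx. \]
This element is even and skew--adjoint. It commutes with everything that anticommutes with both $x$ and $y$, and
\begin{equation}\label{L}
 [L(x,y),x]=y,\qquad [L(x,y),y]=-x .
\end{equation}
Thus $\Ad e^{\varphi L(x,y)}$ maps $x$ to $x\cos\varphi+y\sin\varphi$ and $y$ to $y\cos\varphi-x\sin\varphi$.

\begin{Lem}\label{lem:complete}
Let $F\cong M_{2^N}$ be graded, and let $(x_1,\dots,x_{2k},g)$ be a Clifford system in $F$. Then $N>k$, and $(x_1,\dots,x_{2k})$ can be enlarged to a Clifford system of $2N$ elements which generates $F$.
\end{Lem}
\begin{proof}
Put $\Gamma=i^kx_1\cdots x_{2k}$. The commutant $C\cong M_{2^{N-k}}$ of the $x_j$ in $F$ is $\theta$--invariant, so $\theta|_C=\Ad\Gamma'$ for a self--adjoint unitary $\Gamma'\in C$. The odd unitary $g\Gamma$ lies in $C$ and anticommutes with $\Gamma'$. Hence $N>k$ and $\Gamma'$ is traceless. All traceless self--adjoint unitaries of $C$ are unitarily equivalent, so $C$ is generated by a Clifford system $c_1,\dots,c_{2(N-k)}$. Adjoin the elements $c_j\Gamma$ to the given system.
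\end{proof}

The CAR algebra $\fA(\cH)$ over a complex Hilbert space $\cH$ is generated by odd self--adjoint elements $c(f)=a(f)+a(f)^*$, which are real--linear in $f\in\cH$ and satisfy $c(f)^2=\|f\|^2$. An orthonormal basis $(e_j)$ gives the generating Clifford system $(c(e_j),c(ie_j))_j$. Conversely, any countably infinite Clifford system generates a copy of $\fA(\ell^2)$ in this way. The algebra $\fA(\cH\oplus\cK)$ is the graded tensor product $\fA(\cH)\hat\otimes\fA(\cK)$.

For a symmetric operator $S$ on $\cH$, the \emph{quasi--free derivation} $\delta_S$ is defined on the *--algebra generated by the $c(f)$, $f\in\dom S$, through
\[ \delta_S(c(f))=c(iSf). \]
If $H$ is self--adjoint, then $\Delta_H\supset\delta_H$ denotes the generator of the \emph{quasi--free flow} $c(f)\mapsto c(e^{itH}f)$.

Two kinds of symmetric operators will be needed. For $1\le n\le\infty$, let $P^{(n)}=i\,d/dx$ on $L^2(\RR;\CC^n)$, where $\CC^\infty=\ell^2$. The unitary $e^{itP^{(n)}}$ is translation by $t$ to the right. Let $P_\pm^{(n)}$ be $i\,d/dx$ on $L^2(\RR_\pm;\CC^n)$, with domain the $H^1$--functions vanishing at $0$. The indices of $P^{(n)}_-$ are $(n,0)$, and those of $P_+^{(n)}$ are $(0,n)$. We shall use the following results of von Neumann \cite{AG}. Every symmetric operator has a maximal symmetric extension, i.e.\ one with a vanishing index. A maximal symmetric operator which is not self--adjoint is unitarily equivalent to $H_0\oplus P_+^{(n)}$ or to $H_0\oplus P_-^{(n)}$, where $H_0$ is self--adjoint and may be absent.

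Secondly, given numbers $b_1,b_2,\ldots>0$ and $b_0:=0$, we define the \emph{Jacobi matrix} $J$ with these weights as the closure of the operator given on the standard basis of $\ell^2$ by
\begin{equation}\label{J}
 iJe_k=b_ke_{k+1}-b_{k-1}e_{k-1},\qquad k\ge1 .
\end{equation}
A diagonal unitary transforms $J$ into the real Jacobi matrix with zero diagonal and off--diagonal entries $b_k$. The next lemma is a standard instance of the limit circle case.

\begin{Lem}\label{lem:J}
If $b_{k+1}\ge2b_k$ for all $k$, then $J$ has deficiency indices $(1,1)$.
\end{Lem}
\begin{proof}
We have $(iJ^*u)_k=b_{k-1}u_{k-1}-b_ku_{k+1}$ on the maximal domain. An eigenvector of $J^*$ is determined by $u_1$, so $n_\pm\le1$. The unitary $e_k\mapsto(-1)^ke_k$ transforms $J$ into $-J$, so $n_+=n_-$. All solutions of $b_ku_{k+1}=b_{k-1}u_{k-1}$, $k\ge2$, decay geometrically. Let $u$ and $v$ be the solutions starting with $(1,0)$ and $(0,1)$. Then $J^*u=0$ and $iJ^*v=-b_1e_1$, so $\langle u,J^*v\rangle\ne\langle J^*u,v\rangle$. Therefore $J$ is not self--adjoint.
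\end{proof}

\section{Obstructions to Extendability}\label{sec:obs}
In this section $\beta$ is a flow on $\fA(\cH)$, not necessarily even, whose generator extends $\delta_S$. Suppose that $t\mapsto f_t\in\dom S$ is continuously differentiable on an interval containing $0$, with $f_t'=iSf_t$. Then $\beta_{-t}(c(f_t))$ has vanishing derivative, so that
\begin{equation}\label{prop}
 \beta_t(c(f_0))=c(f_t).
\end{equation}
Both obstructions below come from this identity.

\subsection{Maximal Symmetric Operators}
The first one is essentially contained in \cite{J}.

\begin{Prop}\label{prop:max}
If exactly one deficiency index of $S$ vanishes, then $\delta_S$ has no generator extension.
\end{Prop}
\begin{proof}
Replacing $S$ by $-S$ if necessary, we may assume that $S=H_0\oplus P_+^{(n)}$. Then $iS$ generates a semigroup of isometries $V_t$, which are not surjective for $t>0$. By (\ref{prop}) and continuity, $\beta_t(c(f))=c(V_tf)$ for all $f\in\cH$ and $t\geq0$. The range of $\beta_1$ is therefore the proper subalgebra $\fA(V_1\cH)$, which is impossible for an automorphism.
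\end{proof}

\subsection{Junctions of Half--Lines}
Let $\tau$ be the unique tracial state of $\fA(\cH)$, and let $(f_i)$ be an orthonormal basis of $\cH$ regarded as a real Hilbert space. The ordered monomials $c_I=\prod_{i\in I}c(f_i)$, $I$ finite, form an orthonormal basis of $L^2(\fA(\cH),\tau)$. Sending monomials to exterior products identifies this space with the antisymmetric Fock space $\Lambda(\cH)$ over the complexification of the real space $\cH$. The identification does not depend on the basis. Automorphisms preserve $\tau$, so they act unitarily on $\Lambda(\cH)$.

We need to know the elements which anticommute with the generators of the range of a Bogoliubov endomorphism. For the corresponding commutant in the case of finite codimension, see \cite[Section~2]{B}.

\begin{Lem}\label{lem:anti}
Let $\cK\subset\cH$ be a closed subspace of infinite dimension. If $y\in\fA(\cH)$ anticommutes with $c(g)$ for all $g\in\cK$, then $y$ lies in the odd part $\Lambda^{\rm odd}(\cK^\perp)$ of $\Lambda(\cK^\perp)$.
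\end{Lem}
\begin{proof}
Use a basis adapted to $\cK\oplus\cK^\perp$. The map $\Ad c(f_i)$ multiplies $c_I$ by $(-1)^{|I|}$ if $i\notin I$, and by $(-1)^{|I|-1}$ if $i\in I$. If $c_I$ occurs in $y$, this sign is $-1$ for every $f_i\in\cK$. Some such $i$ lies outside $I$, so $|I|$ is odd. But then no such $i$ lies in $I$.
\end{proof}

The following rigidity statement is of the same kind as the theorem of Price \cite{Pr} mentioned in the introduction.

\begin{Prop}\label{prop:junction}
Let $S=P_-^{(n_+)}\oplus P_+^{(n_-)}$ with $1\le n_\pm\le\infty$. If $\delta_S$ has a generator extension, then $n_+=n_-$.
\end{Prop}
\begin{proof}
Regard the elements of $\cH$ as functions on $\RR$, and let $\cH_I$ consist of those supported in $I$. By (\ref{prop}) and continuity, $\beta_t$ acts on $c(f)$ as translation by $t\ge0$ whenever $f\perp\cH_{(-t,0)}$. In particular, $\beta_t$ maps $c(\cH_{(-t,0)}^\perp)$ onto $c(\cH_{(0,t)}^\perp)$. Lemma~\ref{lem:anti} gives
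\[ \beta_t\bigl(c(\cH_{(-t,0)})\bigr)\subset\Lambda^{\rm odd}(\cH_{(0,t)}). \]
For $I=(t_1,t_2)\subset(-1,0)$, write $\beta_1=\beta_{1+t_1}\beta_{t_2-t_1}\beta_{-t_2}$. When this is applied to $c(\cH_I)$, the two outer factors act as translations. Hence
\begin{equation}\label{local}
 \beta_1(c(\cH_I))\subset\Lambda^{\rm odd}(\cH_{I+1}).
\end{equation}

Let $f\in\cH_{(-1,0)}$, and divide $(-1,0)$ into $M$ intervals $I_j$ of equal length. By linearity and (\ref{local}), the $k$--particle wave function of $\beta_1(c(f))$ is supported in $\bigcup_j(I_j+1)^k$. This set has measure $M^{1-k}$, and $M$ is arbitrary. So only the one--particle component survives. Since $\tau$ is faithful and $\beta_1(c(f))$ is self--adjoint, we obtain $\beta_1(c(f))=c(Vf)$ with a real--linear isometry $V:\cH_{(-1,0)}\to\cH_{(0,1)}$.

By (\ref{local}), $V$ intertwines multiplication by the indicator functions of $I$ and $I+1$. After a translation it is therefore decomposable, with isometric fibres $\RR^{2n_+}\to\RR^{2n_-}$. Thus $n_+\le n_-$. The reverse inequality follows on reflecting both $x$ and $t$.
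\end{proof}

\section{Construction of Jacobi Chains}\label{sec:con}
Let $\fB$ be a graded C*--algebra containing a dense subalgebra $\fB_0=\bigcup_nF_n$, where the $F_n$ form an increasing sequence of $\theta$--invariant full matrix algebras whose sizes are powers of $2$. An even derivation $\delta:\fB_0\to\fB$ will be called \emph{admissible}. We fix one until Theorem~\ref{th:chain}.

Put $\fE=\fB\hat\otimes\fA(\ell^2)$, and denote the generators of the second factor by
\[ g_{2l-1}=c(e_l),\qquad g_{2l}=c(ie_l). \]
Let $F_{n,m}$ be generated by $F_n$ and $g_1,\dots,g_{2m}$. It is isomorphic to $F_n\otimes M_{2^m}$. We set
\[ \cD_m=\bigcup_nF_{n,m},\qquad \fE_m=\overline{\cD_m},\qquad \cD=\bigcup_m\cD_m . \]
Each $\cD_m$ contains the exponentials of its elements. For $j>2m$, the generator $g_j$ commutes with the even and anticommutes with the odd elements of $\fE_m$. We extend $\delta$ to an even derivation $\cD\to\fE$ by $\delta(g_j)=0$.

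\subsection{Finite Chains and Averaging}
The Jacobi matrix will be built one weight at a time.

\begin{Def}\label{def:stage}
A \emph{stage} of length $k\ge1$, with weights $b_1,\dots,b_{k-1}$, is a quadruple $(m,K,r,X)$ of the following kind. The element $K$ is a real linear combination of the $L(g_i,g_j)$ with $i<j\le2m$, the element $r\in\fE_m$ is even and skew--adjoint, and $X=(x_1^1,x_1^2,\dots,x_k^1,x_k^2)$ is a Clifford system in $\cD_m$. The derivation $d=\delta+\ad(K+r)$ is required to satisfy
\begin{equation}\label{chain}
 d(x_j^a)=b_jx_{j+1}^a-b_{j-1}x^a_{j-1},\qquad 1\le j<k,\quad a=1,2 .
\end{equation}
\end{Def}

We call $X$ the \emph{chain} of the stage. Nothing is assumed about $d$ on the last pair $x_k^1,x_k^2$. Note that $d(g_j)=0$ for $j>2m$, and that a stage remains a stage if $m$ is increased.

Our basic tool says that a term which is averaged out by a fast rotation can be produced, up to a small error, by a unitary close to $1$.

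\begin{Lem}\label{lem:av}
Let $d:\cD\to\fE$ be an even derivation with $d(\cD_m)\subset\fE_m$. Let $N,Z\in\cD_m$ be even and skew--adjoint, and put $v=\exp(-Z/\Omega)$ for $\Omega>0$. Then
\[ \Ad v\circ(d+\Omega\ad N)\circ\Ad v^*=d+\ad\bigl(\Omega N+[N,Z]+\rho\bigr), \]
where $\rho\in\fE_m$ is even and skew--adjoint. Both $\|v-1\|$ and $\|\rho\|$ are $O(\Omega^{-1})$ as $\Omega\to\infty$.
\end{Lem}
\begin{proof}
By (\ref{conj}), the formula holds with
\[ \rho=v\,d(v^*)+\bigl(\Omega\,vNv^*-\Omega N-[N,Z]\bigr). \]
The second term is $O(\Omega^{-1})$ by Taylor expansion. So is the first, because $d(1)=0$ and $d$ is bounded on the finite--dimensional algebra generated by $Z$.
\end{proof}

\subsection{Prolongation of a Chain}
We first make the derivation linear on the last pair of the chain. This is done by transferring the interaction of that pair with the rest of the algebra to auxiliary modes.

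\begin{Lem}\label{lem:lin}
Let $(m,K,r,X)$ be a stage of length $k$ with derivation $d$, and let $\eta>0$. Put
\[ (y^1,z^1,y^2,z^2)=(g_{2m+1},\dots,g_{2m+4}),\qquad N_0=L(y^1,z^1)+2L(y^2,z^2). \]
Then there are $\Omega>0$, real numbers $\lambda_1,\lambda_2$, an even unitary $w_0\in\cD_{m+2}$ and an even skew--adjoint $\rho\in\fE_{m+2}$, with $\|w_0-1\|<\eta$ and $\|\rho\|<\eta$, such that
\[ d':=\Ad w_0\circ(d+\Omega\ad N_0)\circ\Ad w_0^*-\ad\rho \]
satisfies (\ref{chain}) and
\begin{equation}\label{end}
 d'(x_k^a)=\lambda_az^a-b_{k-1}x_{k-1}^a,\qquad a=1,2 .
\end{equation}
\end{Lem}
\begin{proof}
Write $x^a=x^a_k$, and call the $x_j^a$ with $j<k$ the \emph{interior} generators.

\emph{Step 1: the interaction.} Put
\begin{equation}\label{Q}
 Q=\sum_{j<k}\sum_{a=1,2}b_jL(x_j^a,x_{j+1}^a).
\end{equation}
By (\ref{L}), $\ad Q$ satisfies (\ref{chain}), and $[Q,x^a]=-b_{k-1}x^a_{k-1}$. Hence $d_1=d-\ad Q$ annihilates the interior generators. Let $G$ be the group of order $8$ generated by $x^1$ and $x^2$. As usual (cf.\ \cite{BR,Sa}), $d_1$ is implemented on $G$ by
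\[ h_0=\frac18\sum_{q\in G}d_1(q)q^*\in\fE_m . \]
Indeed, the Leibniz rule gives $q_0h_0q_0^*=h_0-d_1(q_0)q_0^*$ for $q_0\in G$, that is, $d_1(q_0)=[h_0,q_0]$. The element $h_0$ is even and skew--adjoint. It also commutes with each interior generator $x$, because $xq=\pm qx$ implies $x\,d_1(q)=\pm d_1(q)x$ with the same sign. We thus have
\[ d=d_0+\ad(Q+h_0), \]
where $d_0$ annihilates all of $X$ and all $g_j$ with $j>2m$.

Choose an even skew--adjoint $h\in\cD_m$ with $\|h-h_0\|<\eta/3$. After averaging its conjugates under the finite group generated by the interior generators, we may assume that $h$ commutes with them. Decompose $h=h_\emptyset+h_1+h_2+h_{12}$ under the commuting involutions $\Ad x^1$ and $\Ad x^2$, so that $h_I$ anticommutes with $x^a$ for $a\in I$ and commutes with $x^a$ otherwise. Put
\[ C_1=x^1h_1,\qquad C_2=x^2h_2,\qquad C_{12}=x^2x^1h_{12}. \]
These three elements of $\cD_m$ are self--adjoint. The odd elements $C_1,C_2$ anticommute with all of $X$ and with the $y^a,z^a$. The even elements $h_\emptyset,C_{12}$ commute with them. For $\xi^a$ in the real span of $x^a,y^a,z^a$, the element
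\[ h[\xi]:=h_\emptyset+\xi^1C_1+\xi^2C_2+\xi^1\xi^2C_{12} \]
is therefore even and skew--adjoint. We have $h[x]=h$.

\emph{Step 2: a small rotation.} Let $u=\exp\bigl(\varphi L(x^1,y^1)+\varphi L(x^2,y^2)\bigr)$, with $\varphi\in(0,\pi/2)$ so small that $\|u-1\|<\eta/2$ and $\|uQu^*-Q\|<\eta/3$. Put
\[ \tilde x^a=ux^au^*=x^a\cos\varphi+y^a\sin\varphi,\qquad
   \tilde y^a=uy^au^*=y^a\cos\varphi-x^a\sin\varphi \]
and
\[ N=uN_0u^*=L(\tilde y^1,z^1)+2L(\tilde y^2,z^2). \]
We have $d_0(u)=0$ and $uhu^*=h[\tilde x]$. Consequently
\begin{equation}\label{rot}
 \Ad u\circ(d+\Omega\ad N_0)\circ\Ad u^*=d_0+\ad\bigl(Q+h[\tilde x]+\rho_1\bigr)+\Omega\ad N ,
\end{equation}
where $\rho_1=uQu^*-Q+u(h_0-h)u^*$. This element does not depend on $\Omega$, and $\|\rho_1\|<2\eta/3$.

\emph{Step 3: averaging.} Since $y^a/\sin\varphi=\tilde x^a+\tilde y^a\cot\varphi$, the difference
\[ W=h[y/\sin\varphi]-h[\tilde x] \]
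is a real linear combination of
\[ \tilde y^1C_1,\quad \tilde y^2C_2,\quad \tilde y^1\tilde x^2C_{12},\quad
   \tilde x^1\tilde y^2C_{12},\quad \tilde y^1\tilde y^2C_{12}. \]
The automorphism $\Ad e^{tN}$ fixes the $\tilde x^a$ and $C_1,C_2,C_{12}$, and it maps $\tilde y^a$ to $\tilde y^a\cos at+z^a\sin at$. Hence $W(t)=e^{tN}We^{-tN}$ is a trigonometric polynomial containing only the frequencies $\pm1,\pm2,\pm3$. Its mean vanishes. Integration by parts now shows that the even skew--adjoint element
\[ Z=\frac1{2\pi}\int_0^{2\pi}t\,W(t)\,dt\in\cD_{m+2} \]
satisfies $[N,Z]=W$.

Apply Lemma~\ref{lem:av} to the right hand side of (\ref{rot}). For large $\Omega$ it yields $v$ and $\rho_2$ with $\|v-1\|<\eta/2$ and $\|\rho_2\|<\eta/3$. With $w_0=vu$ and $\rho=\rho_1+\rho_2$ we obtain
\[ d'=d_0+\ad\bigl(Q+h[y/\sin\varphi]+\Omega N\bigr). \]
The element $h[y/\sin\varphi]$ commutes with all of $X$, and $N$ commutes with the interior generators. So $d'$ satisfies (\ref{chain}). Finally, $x^a=\tilde x^a\cos\varphi-\tilde y^a\sin\varphi$ gives $[N,x^a]=-az^a\sin\varphi$. This proves (\ref{end}) with $\lambda_a=-a\Omega\sin\varphi$.
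\end{proof}

If the chain were only ever continued by auxiliary modes such as the $z^a$, it would not generate $\fE$. We therefore attach to it a second pair, with a much larger coupling. That pair is made from two arbitrary elements $p^1,p^2$ which extend the Clifford system $X$.

\begin{Prop}\label{prop:step}
Let $(m,K,r,X)$ be a stage of length $k$, let $(X,p^1,p^2)$ be a Clifford system in $\cD_m$, and let $\eta>0$. Put
\[ s=i\,g_{2m+6}\,g_{2m+7}. \]
There is $b^*>0$ with the following property. For every $b_k\ge b^*$, there exist a stage $(m+4,K',r',X')$ of length $k+1$ with weights $b_1,\dots,b_k$ and an even unitary $w\in\cD_{m+4}$ such that

a) $X'=w\,(X,\,p^1s,\,p^2s)\,w^*$;

b) $\|w-1\|<\eta$ and $\|r'-r\|<\eta$;

c) $K'-K$ is a real linear combination of the $L(g_{2l-1},g_{2l})$ with $m<l\le m+4$.
\end{Prop}
\begin{proof}
Apply Lemma~\ref{lem:lin} with $\eta/3$ in place of $\eta$, and keep its notation. The element $s$ is an even self--adjoint unitary commuting with $\fE_{m+2}$. With $\gamma^a=p^as$, the family $(X,z^1,z^2,\gamma^1,\gamma^2)$ is therefore a Clifford system. For $b_k>\max_a|\lambda_a|$ put
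\[ \psi_a=\arcsin(\lambda_a/b_k),\qquad
   u'=\exp\bigl(\psi_1L(\gamma^1,z^1)+\psi_2L(\gamma^2,z^2)\bigr). \]
Choose $b^*>\max_a|\lambda_a|$ so that $\|u'-1\|<\eta/3$ whenever $b_k\ge b^*$, and fix such a $b_k$. The unitary $u'$ commutes with $X$, and the elements $x_{k+1}^a:=u'\gamma^au'^*$ satisfy
\begin{equation}\label{new}
 b_kx_{k+1}^a=\lambda_az^a+\mu_a\gamma^a,\qquad \mu_a:=b_k\cos\psi_a .
\end{equation}

Now put
\[ N_1=L(g_{2m+5},g_{2m+6}),\qquad W=\sum_a\mu_aL(x_k^a,\gamma^a),\]
\[ Z=\sum_a\mu_aL\bigl(x_k^a,\;i\,p^ag_{2m+5}\,g_{2m+7}\bigr). \]
These elements are even and skew--adjoint, and $[N_1,Z]=W$ by (\ref{L}). Apply Lemma~\ref{lem:av} to the derivation $d'+\ad\rho$, with $N_1$, $Z$ and a large frequency $\Omega'$. It yields $v\in\cD_{m+4}$ and $\rho'\in\fE_{m+4}$ with $\|v-1\|<\eta/3$ and $\|\rho'\|<\eta/3$. Since $w_0$ commutes with $N_1$, the unitary $U=vw_0$ satisfies
\begin{equation}\label{total}
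 \Ad U\circ\bigl(d+\ad(\Omega N_0+\Omega'N_1)\bigr)\circ\Ad U^*=d''+\ad(\rho+\rho'),
\end{equation}
where $d''=d'+\ad(\Omega'N_1+W)$.

The element $N_1$ commutes with $X$. Moreover, $W$ commutes with $x_j^a$ for $j<k$, and $[W,x_k^a]=\mu_a\gamma^a$. By (\ref{end}) and (\ref{new}), the derivation $d''$ satisfies (\ref{chain}) for all $j\le k$. We set
\[ K'=K+\Omega N_0+\Omega'N_1,\qquad r'=r-U^*(\rho+\rho')U,\qquad w=U^*u' . \]
Then (\ref{total}) reads $\delta+\ad(K'+r')=\Ad U^*\circ d''\circ\Ad U$. Hence $X'=U^*(X,x_{k+1}^1,x_{k+1}^2)U$ is a chain for this derivation, and a), b), c) hold.
\end{proof}

\subsection{Completeness and Passage to the Limit}
Up to conjugation by $w$, the algebra generated by the new chain contains the product $p^1p^2$, but not its two factors. A second prolongation supplies the missing symmetry $s$.

\begin{Lem}\label{lem:double}
Let $(m,K,r,X)$ be a stage, and let $(X,p,q,Y)$ be a finite Clifford system in $\cD_m$, where $Y$ may be empty. Apply Proposition~\ref{prop:step} to the pair $(p,q)$, obtaining $X'$ and $w$, and put
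\[ p'=w\,g_{2m+6}\,(ipq)\,w^*,\qquad q'=w\,g_{2m+7}\,(ipq)\,w^* . \]
Then Proposition~\ref{prop:step} applies to the new stage and the pair $(p',q')$. If it yields $X''$ and $w'$, then with $V=w'w$ we have
\[ V\,C^*(X,p,q)\,V^*\subset C^*(X''), \]
and $(X'',VYV^*)$ is a Clifford system.
\end{Lem}
\begin{proof}
The even self--adjoint unitary $\pi=ipq$ anticommutes with $p$ and $q$. It commutes with $X$, $Y$ and the $g_j$ for $j>2m$. Each of $g_{2m+6},g_{2m+7}$ anticommutes with $X,Y,p,q$ and with $s$. It follows that
\[ (X,\ ps,\ qs,\ g_{2m+6}\pi,\ g_{2m+7}\pi,\ Y) \]
is a Clifford system. Conjugating by $w$, we see that $(X',p',q',wYw^*)$ is a Clifford system in $\cD_{m+4}$.

The second application gives $X''=w'(X',p's',q's')w'^*$, where the even self--adjoint unitary $s'$ commutes with $\cD_{m+4}$. This proves the last assertion. Moreover,
\[ i(p's')(q's')=ip'q'=wsw^* . \]
Thus $V^*C^*(X'')V$ contains $X$, $ps$, $qs$ and $s$, and therefore also $p$ and $q$.
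\end{proof}

Let $D$ be a self--adjoint operator on $\ell^2$ which is the direct sum of a finite matrix and a diagonal operator. We denote by $\delta^D$ the derivation on $\cD$ which agrees with $\delta$ on $\fB_0$ and with $\delta_D$ on the $g_j$. We can now state the normal form.

\begin{Th}\label{th:chain}
For every countable family of admissible derivations, there is a Jacobi matrix $J$ with deficiency indices $(1,1)$ which has the following property. For each member $\delta:\fB_0\to\fB$ of the family and each $\varepsilon>0$, there are an operator $D$ as above, an even skew--adjoint $r\in\fE$ with $\|r\|<\varepsilon$, and an even isomorphism
\[ \Phi:\fA(\ell^2)\to\fE=\fB\hat\otimes\fA(\ell^2) \]
such that the graph of $\Phi\circ\delta_J\circ\Phi^{-1}$ is contained in the closure of the graph of $\delta^D+\ad r$.
\end{Th}
\begin{proof}
\emph{The recursion.} We first describe the construction for one pair $(\delta,\varepsilon)$. It may be started at any length $\nu\ge1$, with arbitrary weights $b_1,\dots,b_{\nu-1}$. As the initial stage take $m=\nu$, $X=(g_1,\dots,g_{2\nu})$, $r=0$, and $K=Q$ as in (\ref{Q}). We pass from length $k$ to length $k+1$ by Proposition~\ref{prop:step} with $\eta=2^{-k-1}\varepsilon$, and we call the resulting unitary $w_k$.

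The pairs $(p^1,p^2)$ are selected in rounds. At the beginning of a round, increase $m$ by one, so that $g_{2m}$ anticommutes with the current chain $X$. Choose $n\ge m$ with $X\subset F:=F_{n,m}$. By Lemma~\ref{lem:complete}, there is a Clifford system
\[ (X,p_1,q_1,\dots,p_l,q_l),\qquad l\ge1, \]
which generates $F$. Apply Lemma~\ref{lem:double} to $(p_1,q_1)$, with $Y$ consisting of the remaining pairs. Then apply it to the first pair of $VYV^*$, and so on. The round ends after $2l$ prolongations. Suppose that it leads from length $k_0$ to length $k_1$, and write $X^{(k)}$ for the chain of length $k$. Then Lemma~\ref{lem:double} gives, by induction,
\begin{equation}\label{round}
 \Ad(w_{k_1-1}\cdots w_{k_0})(F)\subset C^*(X^{(k_1)}).
\end{equation}

\emph{The choice of $J$.} It suffices to treat $\varepsilon=1,\frac12,\frac13,\dots$, so there are countably many pairs $(\delta,\varepsilon)$. Enumerate them, and start the construction for the $\nu$--th pair at length $\nu$, once $b_1,\dots,b_{\nu-1}$ have been fixed. When $b_k$ is to be chosen, only the first $k$ constructions are running. Each of them accepts every value above its own threshold $b^*$. We choose $b_k$ above these $k$ thresholds and above $2b_{k-1}$. The resulting Jacobi matrix $J$ has indices $(1,1)$ by Lemma~\ref{lem:J}.

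\emph{The limit.} Consider again a single pair $(\delta,\varepsilon)$. By Proposition~\ref{prop:step}\,b), the perturbations $r^{(k)}$ of the stages converge to an even skew--adjoint $r$ with $\|r\|\le\varepsilon/2$. Likewise, the products
\[ V_k=\lim_{k'\to\infty}w_{k'}\cdots w_{k+1}w_k \]
exist in norm, and $\|V_k-1\|\le2^{-k}\varepsilon$. By Proposition~\ref{prop:step}\,a), the member $x_j^{a,(k)}$ of $X^{(k)}$ converges as $k\to\infty$. Its limit is
\[ x_j^a=V_k\,x_j^{a,(k)}V_k^*\qquad\text{for any }k\ge\max(j,\nu). \]
The limits form an infinite Clifford system $X^{(\infty)}$.

This system generates $\fE$. Indeed, conjugating (\ref{round}) by $V_{k_1}$ gives $V_{k_0}FV_{k_0}^*\subset C^*(X^{(\infty)})$. A given $A\in\cD$ belongs to the algebra $F$ of every sufficiently late round, because $n\ge m\to\infty$. Since $V_{k_0}\to1$, we get $A\in C^*(X^{(\infty)})$. Hence
\[ \Phi(c(e_j))=x_j^1,\qquad \Phi(c(ie_j))=x_j^2 \]
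defines an even isomorphism of $\fA(\ell^2)$ onto $\fE$.

By Proposition~\ref{prop:step}\,c), there is one sequence of real numbers $\Omega_l$, $l>\nu$, such that at every stage
\[ K=K^{(\nu)}+\sum_{\nu<l\le m}\Omega_lL(g_{2l-1},g_{2l}), \]
where $K^{(\nu)}$ belongs to the initial stage. Let $D$ be the direct sum of the upper left $\nu\times\nu$ corner of $J$ and the diagonal operator with entries $\Omega_l$. By (\ref{L}), we have $\delta^D=\delta+\ad K$ on $\cD_m$ at every stage. For $k>\max(j,\nu)$, equation (\ref{chain}) therefore reads
\[ (\delta^D+\ad r)\bigl(x_j^{a,(k)}\bigr)
   =b_jx_{j+1}^{a,(k)}-b_{j-1}x_{j-1}^{a,(k)}+\bigl[r-r^{(k)},x_j^{a,(k)}\bigr]. \]

Let $\mathcal G$ be the closure of the graph of $\delta^D+\ad r$. Letting $k\to\infty$ and comparing with (\ref{J}), we find that $(\Phi(c(f)),\Phi(c(iJf)))\in\mathcal G$ for $f=e_j$ and $f=ie_j$. By real linearity and $\|c(f)\|=\|f\|$, the same holds for all $f\in\dom J$. Finally, $\mathcal G$ is a linear space which contains $(AB,A'B+AB')$ whenever it contains $(A,A')$ and $(B,B')$. So it contains the whole graph of $\Phi\circ\delta_J\circ\Phi^{-1}$.
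\end{proof}

\section{Generator Extensions and Deficiency Indices}\label{sec:ext}
We now apply Theorem~\ref{th:chain} to one half of the translation flow on the line.

\begin{Th}\label{th:main}
There is a Jacobi matrix $J$ with deficiency indices $(1,1)$ such that $\delta_{S\oplus J}$ has a generator extension for every symmetric operator $S$ on a separable Hilbert space $\cH$.

More precisely, for every such $S$ and every $\varepsilon>0$, there are a self--adjoint operator $H$ on a Hilbert space $\cK$, an even skew--adjoint $r\in\fA(\cK)$ with $\|r\|<\varepsilon$, and an even isomorphism $\Psi:\fA(\cH\oplus\ell^2)\to\fA(\cK)$ such that
\[ \Psi\circ\delta_{S\oplus J}\circ\Psi^{-1}\subset\Delta_H+\ad r . \]
\end{Th}
\begin{proof}
For each sign and each $1\le n\le\infty$, choose an orthonormal basis $(f_j)$ of $L^2(\RR_\pm;\CC^n)$ in the domain of $P^{(n)}_\pm$. The restriction of $\delta_{P_\pm^{(n)}}$ to the *--algebra generated by the $c(f_j)$ and $c(if_j)$ is admissible, with $\fB=\fA(L^2(\RR_\pm;\CC^n))$. Let $J$ be the Jacobi matrix given by Theorem~\ref{th:chain} for this countable family.

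If $S$ has equal indices, then so has $S\oplus J$. In this case we take for $H$ a self--adjoint extension, with $r=0$ and $\Psi=\mathrm{id}$. Otherwise we replace $S$ by a maximal symmetric extension, which only enlarges $\delta_{S\oplus J}$. We may thus assume that
\[ S=H_0\oplus P_+^{(n)}\quad\text{on}\quad \cH=\cH_0\oplus L^2(\RR_+;\CC^n). \]
The case of $P_-^{(n)}$ is the same with the two half--lines interchanged.

Let $\delta$ be the member of our family on $\fB=\fA(L^2(\RR_-;\CC^n))$, and let $D$, $r$, $\Phi$ be as in Theorem~\ref{th:chain}. Put
\[ \cK=\cH_0\oplus L^2(\RR;\CC^n)\oplus\ell^2,\qquad H=H_0\oplus P^{(n)}\oplus D . \]
Then $\fA(\cK)=\fA(\cH)\hat\otimes\fE$. Since $\Phi$ is even, $\Psi=\mathrm{id}\,\hat\otimes\,\Phi$ is an even isomorphism of $\fA(\cH\oplus\ell^2)$ onto $\fA(\cK)$.

The derivation $\Delta=\Delta_H+\ad r$ generates a flow. It is closed and extends $\delta^D+\ad r$, so it extends $\Phi\circ\delta_J\circ\Phi^{-1}$. On the other hand, $r$ is an even element of $\fE$ and therefore commutes with $\fA(\cH)$. For $f\in\dom S\subset\dom H$ we thus have
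\[ \Delta(c(f))=c(iHf)=c(iSf). \]
So $\Delta$ agrees with $\Psi\circ\delta_{S\oplus J}\circ\Psi^{-1}$ on a set which generates the domain of the latter as an algebra. The assertion follows by the Leibniz rule.
\end{proof}

Together with Section~\ref{sec:obs}, this determines what can be read off from the indices.

\begin{Cor}\label{cor:indices}
Let $n_+,n_-\in\{0,1,2,\dots,\infty\}$, and consider the symmetric operators $S$ with deficiency indices $(n_+,n_-)$.

a) If $n_+=n_-$, then $\delta_S$ has a generator extension for every such $S$.

b) If exactly one of $n_+,n_-$ is zero, then $\delta_S$ has a generator extension for no such $S$.

c) In all other cases, $\delta_S$ has a generator extension for some such $S$ and has none for others.
\end{Cor}
\begin{proof}
Part a) follows from von Neumann's theorem, and b) is Proposition~\ref{prop:max}. In case c), the operators
\[ P_-^{(n_+)}\oplus P_+^{(n_-)}\qquad\text{and}\qquad P_-^{(n_+-1)}\oplus P_+^{(n_--1)}\oplus J \]
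both have indices $(n_+,n_-)$. Here $\infty-1=\infty$, and a summand of multiplicity zero is omitted. Proposition~\ref{prop:junction} applies to the first operator and Theorem~\ref{th:main} to the second.
\end{proof}

The flows of Theorem~\ref{th:main} commute with the grading. This cannot be improved to commutation with the whole gauge group $c(f)\mapsto c(e^{i\lambda}f)$. A flow commuting with the gauge group preserves its unique ground state, the Fock state. It is then implemented on Fock space by a unitary group which fixes the vacuum and commutes with the number operator. If the generator of the flow extends $\delta_S$, the restriction of that group to the one--particle space gives a self--adjoint extension of $S$.

We close with a consequence for equal indices. In contrast with the example of Price \cite{Pr}, the generator extensions belonging to the indices $(1,1)$ can be as complicated as arbitrary flows.

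\begin{Cor}\label{cor:all}
Let $\alpha$ be any flow on the CAR algebra, and let $\varepsilon>0$. There are a Jacobi matrix $J$ with indices $(1,1)$ and a quasi--free flow $\gamma$ such that an inner perturbation of $\alpha\otimes\gamma$, by an element of norm less than $\varepsilon$, is conjugate to a flow whose generator extends $\delta_J$.

In particular, for a suitable $J$, the derivation $\delta_J$ has a generator extension whose flow is not approximately inner.
\end{Cor}
\begin{proof}
Let $\fB$ be the CAR algebra with the trivial grading, so that $\fE$ is an ordinary tensor product. By a theorem of Sakai \cite{Sa}, the domain of the generator of a flow on a UHF algebra contains an increasing sequence of full matrix algebras with dense union. In $\fB$ their sizes are powers of $2$. The restriction $\delta$ of the generator of $\alpha$ to this union is therefore admissible. Apply Theorem~\ref{th:chain}, and let $\gamma$ be the quasi--free flow of $D$. The generator of $\alpha\otimes\gamma$ is closed and extends $\delta^D$, which proves the first assertion.

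For the second, we use that the CAR algebra carries a flow $\alpha$ without KMS states at any non--zero inverse temperature (\cite{T}; see also \cite{MS}). A KMS state of $\alpha\otimes\gamma$ would restrict to one of $\alpha$, and the existence of KMS states is unaffected by inner perturbations \cite{BR}. So the resulting flow has no such KMS states either. But an approximately inner flow on a UHF algebra has KMS states at every inverse temperature \cite{PS}.
\end{proof}

\end{document}
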